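\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mt}{\mathfrak{t}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Maximum torsion of complexes of large dimension]{Maximizing the homological torsion of simplicial complexes of large dimension}
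\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the largest possible order of the torsion subgroup of $H_{d-1}(K;\Z)$, where $K$ is a simplicial complex on $n$ vertices.
By results of Kalai from 1983, the square of this order grows exponentially in $\binom{n-2}{d}$, with a base between $(d+1)/\ee$ and $d+1$.
We close this gap asymptotically in the dimension: the base is $(1+o(1))(d+1)/\ee$ whenever $d\to\infty$ and $n/d\to\infty$.
More generally, every minor of order $r$ of a $d$-th simplicial boundary matrix has square at most $((1+o(1))(d+1)/\ee)^r$ as $d\to\infty$, and the constant $1/\ee$ is best possible.
The proof orthogonalizes the rows in a random order, approximates each row inside links, and controls the total error by the anticommutation relations of the exterior algebra.
We also show that nearly extremal hypertrees are nearly regular, and we determine the growth of the largest weighted number of spanning hypertrees in a complex with a given top Betti number.
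\end{abstract}

\maketitle

\section{Introduction}
The integral homology of a small simplicial complex can contain a very large finite group.
This does not happen for graphs, because the oriented incidence matrix of a graph is totally unimodular.
From dimension two on, boundary matrices have large minors, and the order of the torsion can be exponential in the number of faces.
It is then natural to ask for the rate of this exponential growth.

The problem goes back to Kalai \cite{Kalai}.
A \emph{$d$-hypertree} is a $d$-dimensional complex with a complete $(d-1)$-skeleton and trivial reduced rational homology.
Kalai extended Cayley's formula by counting the $d$-hypertrees $T$ on $n$ vertices with weight $|H_{d-1}(T)|^2$.
His method was developed further in \cite{Adin,DKM,Lyons}, and the unweighted count was studied by Linial and Peled \cite{LP}.
Explicit families of hypertrees and of complexes with large torsion can be found in \cite{LMR,LL}, and experiments on torsion in random complexes are reported in \cite{KLNP}.

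Unless otherwise stated, homology is reduced and has integer coefficients.
For $d\ge2$ and $n\ge d+2$, put
\[
\mt(n,d):=\max\{|\tor H_{d-1}(K)|: K\text{ is a simplicial complex on $n$ vertices}\},
\]
where $\tor$ denotes the torsion subgroup.
For fixed $d$ and $n\to\infty$, the results of \cite{Kalai} give
\begin{equation}\label{eq:kalai-bounds}
\left(\frac{d+1}{\ee}-o(1)\right)^{\binom{n-2}{d}}\le \mt(n,d)^2\le (d+1)^{\binom{n-2}{d}}.
\end{equation}
The lower bound comes from averaging in the enumeration formula.
The upper bound comes from Hadamard's inequality, since every column of the boundary matrix $\p_d$ has squared length $d+1$.
The same inequality yields
\begin{equation}\label{eq:hadamard}
|\tor H_{d-1}(K)|^2\le (d+1)^{\rank\p_d(K)}
\end{equation}
for every finite complex $K$.
Estimates of this type are standard tools in arithmetic \cite{Soule}, in geometry \cite{BGS} and in the study of random complexes \cite{HKP}.

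Newman \cite[Question 3]{Newman} asked for the largest torsion group that can occur for given $n$ and $d$.
Vander Werf \cite{VW} obtained upper bounds in terms of the vertex degrees of a hypertree.
M\'esz\'aros \cite{Mes} proved that the torsion of a random hypertree, sampled with Kalai's weights, has a deterministic exponential growth rate, and M\'esz\'aros and Peled \cite{MP} extended this to other ambient complexes.
These results do not close the gap of a factor $\ee$ between the two bases in \eqref{eq:kalai-bounds}.

We prove that the lower bound is asymptotically the correct one as the dimension grows.
All logarithms are natural, and all implied constants are absolute.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge4d$. Then
\[
\frac{2\log \mt(n,d)}{\binom{n-2}{d}}
=\log\frac{d+1}{\ee}+O\left(\frac{\log d}{\sqrt d}+\frac dn\log\frac nd\right).
\]
In particular, if $d\to\infty$ and $n/d\to\infty$, then
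\[
\mt(n,d)^2=\left((1+o(1))\frac{d+1}{\ee}\right)^{\binom{n-2}{d}}.
\]
\end{theorem}

The upper bound follows from an inequality that does not involve the number of vertices.
Put
\begin{equation}\label{eq:gamma}
\delta:=\frac{6}{\sqrt{d+1}},
\qquad
\gamma_d:=\frac{d+1}{\ee}\cdot\frac{(1+\delta)^{1+\delta}}{\delta^{\delta}},
\end{equation}
so that $\gamma_d=\bigl(1+O(d^{-1/2}\log d)\bigr)(d+1)/\ee$.

\begin{theorem}\label{thm:minor}
Let $d\ge2$ and let $K$ be a finite simplicial complex.
Every $r\times r$ submatrix $B$ of $\p_d(K)$ satisfies $(\det B)^2\le\gamma_d^{\,r}$.
Consequently,
\[
|\tor H_{d-1}(K)|^2\le \gamma_d^{\,\rank\p_d(K)}.
\]
\end{theorem}

By the lower bound in \eqref{eq:kalai-bounds}, there is no $d$ for which $\gamma_d$ can be replaced by a number smaller than $(d+1)/\ee$.
Thus Theorem \ref{thm:minor} is the asymptotically sharp form of \eqref{eq:hadamard}.

The argument also restricts the structure of hypertrees whose torsion is close to the maximum.

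\begin{corollary}\label{cor:regular}
Let $d\to\infty$ and $n/d\to\infty$, and let $T$ be a $d$-hypertree on $n$ vertices with
\[
|H_{d-1}(T)|^2\ge\left((1-o(1))\frac{d+1}{\ee}\right)^{\binom{n-2}{d}}.
\]
Then all but $o\bigl(\binom nd\bigr)$ of the $(d-1)$-faces of $T$ lie in $(1+o(1))d$ faces of dimension $d$.
\end{corollary}

For a $d$-dimensional complex $K$, let $\tau(K)=\sum_T|H_{d-1}(T)|^2$, where $T$ runs over the $d$-hypertrees contained in $K$ that use all vertices of $K$.
This is the higher-dimensional analogue of the number of spanning trees.
Let $\tau(n,d,b)$ be the maximum of $\tau(K)$ over the $d$-dimensional complexes on $n$ vertices with $d$-th Betti number $b$.

\begin{corollary}\label{cor:betti}
Let $d\to\infty$ and $n/d\to\infty$. Uniformly for $0\le b\le\binom{n-1}{d+1}$,
\[
\tau(n,d,b)=\binom{\binom{n-1}{d}+b}{b}\left((1+o(1))\frac{d+1}{\ee}\right)^{\binom{n-2}{d}}.
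\]
\end{corollary}

\begin{rmk}
Theorem \ref{thm:minor} does not follow from the sparsity of boundary matrices.
The incidence matrix of a projective plane of order $d$ also has $d+1$ nonzero entries in each column, and any two of its columns overlap in only one position.
It has order $r=d^2+d+1$ and squared determinant $(d+1)^2d^{r-1}$.
Hence the base $d+1$ in Hadamard's bound is asymptotically sharp for such matrices.
\end{rmk}

We prove Theorem \ref{thm:minor} in two steps.
First, we write $(\det B)^2$ as the product of the squared distances from each row to the span of the preceding rows.
The rows are taken in a random order, as in Radhakrishnan's proof of Br\'egman's bound for the permanent \cite{Rad}.
The row of a face $\sigma$ has one nonzero entry for each column $\sigma\cup\{x\}$, and we approximate that entry using only preceding rows whose faces contain $x$.
This localization to links is in the spirit of Garland's method \cite{Garland}.
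The traces of the operators involved can be computed exactly.

The errors belonging to different vertices $x$ need not be orthogonal, and for a single row they may reinforce one another.
In the second step we sum the squared errors over all rows and regroup them by columns.
The contribution of a column $G$ is then close to the squared norm of the contraction of a single chain by the $d+1$ vertices of $G$.
This contraction has norm at most $\sqrt{d+1}$, by the signs in the boundary map.
It follows that, once a fraction $t$ of the rows has been used, the mean squared distance is at most $(d+1)(1-t)+O(\sqrt d)$.
The factor $1/\ee$ comes from $\int_0^1\log(1-t)\,dt=-1$.

\section{Preliminaries}

\subsection{Torsion and hypertrees}
Let $V$ be a finite linearly ordered set.
A \emph{simplicial complex} $K$ on $V$ is a family of subsets of $V$ that contains all subsets of each of its members.
Its members of size $i+1$ are its \emph{$i$-faces}.
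The chain group $C_i(K)$ is the free abelian group with one generator $e_F$ for each $i$-face $F$.
For $F=\{x_0<\cdots<x_i\}$, the boundary map is given by
\[
\p_i e_F=\sum_{j=0}^i(-1)^je_{F\setminus\{x_j\}}.
\]
We identify $\p_i$ with its matrix, whose rows are the $(i-1)$-faces and whose columns are the $i$-faces.
The homology group is $H_i(K)=\ker\p_i/\im\p_{i+1}$, and its rank is the Betti number $\beta_i(K)$.

If $|V|=n$, then the boundaries of all $(d+1)$-subsets of $V$ span a space of dimension $\binom{n-1}{d}$.
A $d$-dimensional complex with a complete $(d-1)$-skeleton is a $d$-hypertree exactly when the boundaries of its $d$-faces form a basis of this space.
The next lemma is well known; for its second part see, for instance, \cite{Newman,VW}.

\begin{lemma}\label{lem:torsion}
The following statements hold.
\begin{enumerate}
\item If $r=\rank\p_d(K)$, then $|\tor H_{d-1}(K)|$ is the greatest common divisor of the minors of order $r$ of $\p_d(K)$.
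\item The maximum $\mt(n,d)$ is attained by a $d$-hypertree.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C_{d-1}(K)/\ker\p_{d-1}$ is free.
Hence $H_{d-1}(K)$ and the cokernel of $\p_d(K)$ have the same torsion subgroup, and (1) follows from the Smith normal form.

For a lattice $L\subseteq\Z^{\binom Vd}$, let $\overline L$ be the set of integer points in its linear span.
By the preceding paragraph, $\tor H_{d-1}(K)\cong\overline L/L$ for $L=\im\p_d(K)$.
Choose a maximal family of $d$-faces of $K$ with independent boundaries, and let $L'$ be the lattice generated by these boundaries.
Then $L'\subseteq L$ and $\overline{L'}=\overline L$, so $|\overline L/L|\le|\overline{L'}/L'|$.
Extend this family to a $d$-hypertree $T$ on $V$, and put $L''=\im\p_d(T)$.
Since $L''\cap\overline{L'}=L'$, the group $\overline{L'}/L'$ embeds in $\overline{L''}/L''=H_{d-1}(T)$.
This proves (2).
\end{proof}

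Our lower bounds rest on the enumeration formula of Kalai \cite{Kalai}.

\begin{theorem}\label{thm:kalai}
For $n\ge d+2$,
\[
\sum_T|H_{d-1}(T)|^2=n^{\binom{n-2}{d}},
\]
where $T$ runs over all $d$-hypertrees on a given set of $n$ vertices.
\end{theorem}

\subsection{Contraction and exterior multiplication}
We regard real chains as elements of the exterior algebra of $\R^V$, with $e_F=e_{x_0}\wedge\cdots\wedge e_{x_i}$ for $F=\{x_0<\cdots<x_i\}$.
The vectors $e_F$, $F\subseteq V$, are taken to be orthonormal, and we write $z(F)=\langle z,e_F\rangle$.

For $x\in V$, let $\ve_xz=e_x\wedge z$, and let $\iota_x$ be the adjoint of $\ve_x$.
Thus $\iota_xe_F=\pm e_{F\setminus\{x\}}$ if $x\in F$, and $\iota_xe_F=0$ otherwise.
These operators satisfy the usual anticommutation relations
\[
\iota_x\ve_x+\ve_x\iota_x=I,
\qquad
\iota_x\ve_y+\ve_y\iota_x=0\quad(x\ne y).
\]
For $G\subseteq V$, put $\ve_G=\sum_{x\in G}\ve_x$ and $\iota_G=\sum_{x\in G}\iota_x$.
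The boundary map is $\p=\iota_V$.
Summing the relations gives
\begin{equation}\label{eq:anticommute}
\ve_G\iota_x+\iota_x\ve_G=I\quad(x\in G),
\qquad
\ve_G\iota_G+\iota_G\ve_G=|G|\,I.
\end{equation}
In particular, every vector $z$ satisfies
\begin{equation}\label{eq:norm}
\|\iota_Gz\|^2+\|\ve_Gz\|^2=|G|\,\|z\|^2.
\end{equation}

\section{Projections along links}\label{sec:links}

From now on we write $k=d+1$.
In this section and the next, we fix a nonsingular $r\times r$ submatrix $B$ of $\p_d(K)$.
Its rows are indexed by a family $R$ of $(k-1)$-sets, and its columns by a family $X$ of $k$-sets.
Let $\mathcal C=\Span\{e_F:F\in X\}$.
For $\sigma\in R$, put
\[
\Gamma(\sigma):=\{x\in V\setminus\sigma:\sigma\cup\{x\}\in X\}.
\]
Since the adjoint of $\p$ is $\ve_V$, the row of $B$ indexed by $\sigma$ is the vector
\begin{equation}\label{eq:row}
b_\sigma=\sum_{x\in\Gamma(\sigma)}\ve_xe_\sigma\in\mathcal C.
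\end{equation}
These $r$ vectors are linearly independent, and $\|b_\sigma\|^2=|\Gamma(\sigma)|$.

Fix a subset $E\subseteq R$, which will later be the set of preceding rows.
For $S\subseteq V$, let $Q_S$ be the orthogonal projection of $\mathcal C$ onto
\[
\Span\{b_\rho:\rho\in E,\ S\subseteq\rho\}.
\]
Note that $Q_S=0$ if $|S|\ge k$.
We shall use three properties of these projections.
\begin{enumerate}
\item[(P1)] If $S\subseteq S'$, then $Q_S-Q_{S'}$ is an orthogonal projection.
\item[(P2)] For $F,G\in X$, we have $\langle Q_Se_G,e_F\rangle=0$ unless $S\subseteq F\cap G$.
\item[(P3)] $\tr Q_S=|\{\rho\in E:S\subseteq\rho\}|$.
\end{enumerate}
Property (P1) holds because the ranges are nested.
Property (P2) holds because $Q_S$ is symmetric and $b_\rho$ is supported on sets containing $\rho$.
Property (P3) holds because the rows are independent.

Put $p=k^{-1/2}$ and $q=1-p$.
We average the projections by defining the symmetric operators
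\begin{equation}\label{eq:A}
A:=\sum_{S}p^{|S|}q^{k-|S|}Q_S,
\qquad
A_x:=\sum_{S\ni x}p^{|S|-1}q^{k-|S|}Q_S\quad(x\in V).
\end{equation}
By (P2), $A_xe_G=0$ whenever $x\notin G$.
For $G\in X$, let
\[
m_G:=\sum_{x\in G}\langle(A-A_x)e_G,e_G\rangle.
\]

\begin{lemma}\label{lem:trace}
We have $\tr A=q|E|$ and $\sum_{G\in X}m_G=q|E|$.
\end{lemma}

\begin{proof}
Every $\rho\in E$ has $k-1$ elements, so (P3) and the binomial theorem give
\[
\tr A=\sum_{\rho\in E}\sum_{S\subseteq\rho}p^{|S|}q^{k-|S|}=q|E|.
\]
In the same way, writing $S=S'\cup\{x\}$,
\[
\tr A_x=\sum_{\rho\in E:\,x\in\rho}\ \sum_{S'\subseteq\rho\setminus\{x\}}p^{|S'|}q^{k-1-|S'|}
=q\,|\{\rho\in E:x\in\rho\}|.
\]
Therefore
\[
\sum_{G\in X}m_G=k\tr A-\sum_{x\in V}\tr A_x=kq|E|-(k-1)q|E|=q|E|.\qedhere
\]
\end{proof}

Thus the average of $m_G$ is at most one.
The next lemma shows that $m_G$ controls the distances from the $k$ chains $(I-A_x)e_G$, $x\in G$, to one common chain.

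\begin{lemma}\label{lem:local}
Let $G\in X$, and put
\[
z=(I-A)e_G,
\qquad
w_x=(A-A_x)e_G\quad(x\in G).
\]
Then the following hold.
\begin{enumerate}
\item $\|z\|^2\le1-\langle Ae_G,e_G\rangle\le1$.
\item $\sum_{x\in G}\|w_x\|^2\le m_G$.
\item $\|\ve_xz\|\le\|w_x\|$ for every $x\in G$.
\item $\bigl\|\sum_{x\in G}\iota_xw_x\bigr\|^2\le m_G/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a random subset of $G$ that contains each element independently with probability $p$.
By (P2) and \eqref{eq:A}, $z=\Ex\,(I-Q_S)e_G$.
Since $I-Q_S$ is an orthogonal projection, convexity gives
\[
\|z\|^2\le\Ex\|(I-Q_S)e_G\|^2=\Ex\langle(I-Q_S)e_G,e_G\rangle=1-\langle Ae_G,e_G\rangle.
\]
As $A$ is positive semidefinite, this proves (1).

For $x\in G$, put $S_x=S\setminus\{x\}$ and $D_x=Q_{S_x}-Q_{S_x\cup\{x\}}$.
Again by (P2) and \eqref{eq:A},
\[
Ae_G=q\,\Ex Q_{S_x}e_G+p\,\Ex Q_{S_x\cup\{x\}}e_G,
\qquad
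A_xe_G=\Ex Q_{S_x\cup\{x\}}e_G.
\]
By (P1), $D_x$ is an orthogonal projection. Hence
\begin{equation}\label{eq:w}
w_x=q\,\Ex D_xe_G,
\qquad
m_G=q\sum_{x\in G}\Ex\|D_xe_G\|^2.
\end{equation}
Convexity gives $\|w_x\|^2\le q^2\,\Ex\|D_xe_G\|^2$, and (2) follows.

The chain $z+w_x=(I-A_x)e_G$ is supported on sets containing $x$, by (P2).
Thus $\ve_xz=-\ve_xw_x$, and (3) follows from \eqref{eq:norm} applied to $\{x\}$.

To prove (4), let $x\in G$, let $F$ be a $k$-set containing $x$, and put $j=|G\setminus F|$.
By (P2), $\langle D_xe_G,e_F\rangle$ vanishes unless $S_x\subseteq F$, and this event has probability $q^j$.
So \eqref{eq:w} and the Cauchy--Schwarz inequality give
\[
w_x(F)^2\le q^{j+2}\,\Ex\langle D_xe_G,e_F\rangle^2.
\]
Since $(j+1)q^j\le1+q+\cdots+q^j\le1/p$, we obtain
\begin{equation}\label{eq:weighted}
\sum_{F\ni x}\bigl(|G\setminus F|+1\bigr)w_x(F)^2\le\frac{q^2}{p}\,\Ex\|D_xe_G\|^2.
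\end{equation}
The coefficient of a $(k-1)$-set $\sigma$ in $\sum_{x\in G}\iota_xw_x$ is $\sum_{x\in G\setminus\sigma}\pm w_x(\sigma\cup\{x\})$.
Moreover, $|G\setminus\sigma|=|G\setminus F|+1$ when $F=\sigma\cup\{x\}$ and $x\in G\setminus\sigma$.
Hence
\[
\Bigl\|\sum_{x\in G}\iota_xw_x\Bigr\|^2
\le\sum_\sigma|G\setminus\sigma|\sum_{x\in G\setminus\sigma}w_x(\sigma\cup\{x\})^2
=\sum_{x\in G}\sum_{F\ni x}\bigl(|G\setminus F|+1\bigr)w_x(F)^2.
\]
By \eqref{eq:w} and \eqref{eq:weighted}, the last sum is at most $m_G/p$.
\end{proof}

We now use the signs of the boundary map.

\begin{lemma}\label{lem:column}
For $G\in X$, let $y_G:=\sum_{x\in G}\iota_x(I-A_x)e_G$. Then
\[
\sum_{G\in X}\|y_G\|^2\le k(r-|E|)+6\sqrt k\,r.
\]
\end{lemma}

\begin{proof}
Fix $G\in X$ and use the notation of Lemma \ref{lem:local}.
Then $y_G=\iota_Gz+\sum_{x\in G}\iota_xw_x$, so
\begin{equation}\label{eq:expand}
\|y_G\|^2=\|\iota_Gz\|^2+2\sum_{x\in G}\langle\iota_Gz,\iota_xw_x\rangle+\Bigl\|\sum_{x\in G}\iota_xw_x\Bigr\|^2.
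\end{equation}
By \eqref{eq:norm} and Lemma \ref{lem:local}(1), the first term is at most $k(1-\langle Ae_G,e_G\rangle)$.
By Lemma \ref{lem:local}(4), the last term is at most $\sqrt k\,m_G$.

For the middle term, \eqref{eq:anticommute} gives
\[
\langle\iota_Gz,\iota_xw_x\rangle
=\langle z,\ve_G\iota_xw_x\rangle
=\langle z,w_x\rangle-\langle\ve_xz,\ve_Gw_x\rangle.
\]
Here $\|z\|\le1$ and $\|\ve_xz\|\le\|w_x\|$ by Lemma \ref{lem:local}, while $\|\ve_Gw_x\|\le\sqrt k\,\|w_x\|$ by \eqref{eq:norm}.
Using Lemma \ref{lem:local}(2) and $|G|=k$, we get
\[
\sum_{x\in G}\langle\iota_Gz,\iota_xw_x\rangle
\le\sum_{x\in G}\bigl(\|w_x\|+\sqrt k\,\|w_x\|^2\bigr)
\le\sqrt{km_G}+\sqrt k\,m_G.
\]
Substituting into \eqref{eq:expand} yields
\[
\|y_G\|^2\le k\bigl(1-\langle Ae_G,e_G\rangle\bigr)+2\sqrt{km_G}+3\sqrt k\,m_G.
\]

By Lemma \ref{lem:trace}, $\sum_Gm_G\le r$, and hence also $\sum_G\sqrt{m_G}\le r$.
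Summing over the $r$ sets $G\in X$, we obtain
\[
\sum_{G\in X}\|y_G\|^2\le k(r-q|E|)+5\sqrt k\,r=k(r-|E|)+kp|E|+5\sqrt k\,r.
\]
The result follows since $kp|E|\le\sqrt k\,r$.
\end{proof}

\section{Minors of the boundary map}\label{sec:minors}

We keep the notation of Section \ref{sec:links}.
For $\sigma\in R$, define
\begin{equation}\label{eq:v}
v_\sigma(E):=\sum_{x\in\Gamma(\sigma)}(I-A_x)\ve_xe_\sigma\in\mathcal C,
\end{equation}
where the operators $A_x$ are formed with respect to $E$.
The definition allows $\sigma\in E$.

\begin{lemma}\label{lem:residual}
For every $E\subseteq R$, the following hold.
\begin{enumerate}
\item For each $\sigma\in R$, the vector $v_\sigma(E)$ depends on $E$ only through $E\setminus\{\sigma\}$.
\item For each $\sigma\in R$, we have $b_\sigma-v_\sigma(E)\in\Span\{b_\rho:\rho\in E\setminus\{\sigma\}\}$.
\item $\sum_{\sigma\in R}\|v_\sigma(E)\|^2\le k(r-|E|)+6\sqrt k\,r$.
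\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A_x$ is determined by the members of $E$ that contain $x$, and its range lies in the span of the corresponding rows.
If $x\in\Gamma(\sigma)$, then $\sigma$ is not one of these members.
Together with \eqref{eq:row} and \eqref{eq:v}, this proves (1) and (2).

For $G\in X$, the symmetry of $A_x$ gives
\[
\langle v_\sigma(E),e_G\rangle=\sum_{x\in\Gamma(\sigma)}\langle\ve_xe_\sigma,(I-A_x)e_G\rangle.
\]
The summand makes sense for every $x\in V$.
It vanishes if $x\notin\Gamma(\sigma)$, because then $\ve_xe_\sigma$ is orthogonal to $\mathcal C$.
It also vanishes if $x\notin G$, because then $A_xe_G=0$ and $\langle\ve_xe_\sigma,e_G\rangle=0$.
We may therefore sum over $x\in G$ instead, and obtain
\[
\langle v_\sigma(E),e_G\rangle=\sum_{x\in G}\langle e_\sigma,\iota_x(I-A_x)e_G\rangle=y_G(\sigma).
\]
Consequently,
\[
\sum_{\sigma\in R}\|v_\sigma(E)\|^2=\sum_{G\in X}\sum_{\sigma\in R}y_G(\sigma)^2\le\sum_{G\in X}\|y_G\|^2,
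\]
and (3) follows from Lemma \ref{lem:column}.
\end{proof}

The parameter $\theta$ in the next lemma is needed only for Corollary \ref{cor:regular}.
Recall from \eqref{eq:gamma} that $\delta=6/\sqrt k$.

\begin{lemma}\label{lem:order}
For every $\theta\in[0,1]$,
\[
\frac1r\log(\det B)^2\le\log k+\frac\theta r\sum_{\sigma\in R}\log\frac{|\Gamma(\sigma)|}{k}+\int_\theta^1\log(1-t+\delta)\,dt.
\]
\end{lemma}

\begin{proof}
Let $\xi_\sigma$, $\sigma\in R$, be independent and uniform on $[0,1]$, and put $E_t=\{\rho\in R:\xi_\rho<t\}$.
Let $h_\sigma>0$ be the squared distance from $b_\sigma$ to $\Span\{b_\rho:\xi_\rho<\xi_\sigma\}$.
The numbers $\xi_\sigma$ are almost surely distinct, and Gram--Schmidt orthogonalization then gives
\begin{equation}\label{eq:gram-schmidt}
(\det B)^2=\prod_{\sigma\in R}h_\sigma.
\end{equation}

We always have $h_\sigma\le\|b_\sigma\|^2=|\Gamma(\sigma)|$.
If $\xi_\sigma=t$, then also $h_\sigma\le\|v_\sigma(E_t)\|^2$ by Lemma \ref{lem:residual}(2).
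For fixed $t$, Lemma \ref{lem:residual}(1) shows that $v_\sigma(E_t)$ is a function of the variables $\xi_\rho$ with $\rho\ne\sigma$.
Conditioning on $\xi_\sigma$ therefore gives
\begin{equation}\label{eq:conditioning}
\Ex\log h_\sigma\le\theta\log|\Gamma(\sigma)|+\int_\theta^1\Ex\log\|v_\sigma(E_t)\|^2\,dt.
\end{equation}
By the concavity of the logarithm, Lemma \ref{lem:residual}(3) and $\Ex|E_t|=tr$,
\[
\frac1r\sum_{\sigma\in R}\Ex\log\|v_\sigma(E_t)\|^2
\le\log\Bigl(\frac1r\,\Ex\sum_{\sigma\in R}\|v_\sigma(E_t)\|^2\Bigr)
\le\log\bigl(k(1-t+\delta)\bigr).
\]
Averaging \eqref{eq:conditioning} over $\sigma\in R$ and using \eqref{eq:gram-schmidt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
We may assume that $r\ge1$ and $B$ is nonsingular.
Since
\[
\int_0^1\log(1-t+\delta)\,dt=(1+\delta)\log(1+\delta)-\delta\log\delta-1,
\]
Lemma \ref{lem:order} with $\theta=0$ gives $(\det B)^2\le\gamma_d^{\,r}$.
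The bound on the torsion follows from Lemma \ref{lem:torsion}(1), by choosing a nonzero minor of order $\rank\p_d(K)$.
\end{proof}

\section{Torsion on a given number of vertices}\label{sec:vertices}

Theorem \ref{thm:minor} bounds $\mt(n,d)^2$ with the exponent $\binom{n-1}{d}$.
To cover the whole range $n/d\to\infty$, we need to pass to the exponent $\binom{n-2}{d}$.
Let $d\ge2$ and $n\ge4d$, and put
\[
N=\binom nd,\qquad r=\binom{n-1}{d},\qquad M=\binom{n-2}{d},\qquad\alpha=\frac dn.
\]
Then
\begin{equation}\label{eq:sizes}
N-r=\alpha N,\qquad N\le2M,\qquad r-M=\frac{dM}{n-d-1}\le2\alpha M,\qquad\binom nk=\frac{nr}{k}.
\end{equation}
Write $\eta=2\alpha\log(\ee/\alpha)$.
The inequality $\binom ab\le(\ee a/b)^b$ and \eqref{eq:sizes} give
\begin{equation}\label{eq:row-choices}
\binom Nr=\binom{N}{\alpha N}\le\Bigl(\frac{\ee}{\alpha}\Bigr)^{\alpha N}\le\ee^{\eta M}
\end{equation}
and
\begin{equation}\label{eq:average}
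n^M\binom{\binom nk}{r}^{-1}\ge n^M\Bigl(\frac{k}{\ee n}\Bigr)^r
=\Bigl(\frac k\ee\Bigr)^M\Bigl(\frac{k}{\ee n}\Bigr)^{r-M}
\ge\Bigl(\frac k\ee\Bigr)^M\ee^{-\eta M}.
\end{equation}

The following identity is standard and goes back to the computations in \cite{Kalai}.
We include the short proof.

\begin{lemma}\label{lem:gram}
If $T$ is a $d$-hypertree on $n$ vertices, then
\[
|H_{d-1}(T)|^2\,n^{r-M}=\sum_B(\det B)^2,
\]
where $B$ runs over the $\binom Nr$ submatrices of $\p_d(T)$ of order $r$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the right side is the Gram determinant of the columns of $\p_d(T)$.
These columns generate a sublattice of index $|H_{d-1}(T)|$ in the lattice $Z$ of integral $(d-1)$-cycles on $V$.
It suffices to show that a basis of $Z$ has Gram determinant $n^{r-M}$.

Fix $u\in V$ and put $W=V\setminus\{u\}$.
A cycle is determined by its coefficients on the subsets of $W$.
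Hence the cycles
\[
\p(e_u\wedge e_\sigma)=e_\sigma-e_u\wedge\iota_We_\sigma,\qquad\sigma\in\binom Wd,
\]
form a basis of $Z$.
Their Gram matrix is $I+\ve_W\iota_W$, acting on the span of the vectors $e_\sigma$ with $\sigma\in\binom Wd$.
By \eqref{eq:anticommute} and $\iota_W^2=0$, the operator $\ve_W\iota_W/(n-1)$ is an orthogonal projection.
Its rank on this span is that of $\iota_W$, namely $\binom{n-2}{d-1}=r-M$.
So the Gram determinant is $n^{r-M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are at most $\binom{\binom nk}{r}$ hypertrees.
Thus Theorem \ref{thm:kalai} and \eqref{eq:average} give Kalai's lower bound in the form
\[
\mt(n,d)^2\ge(k/\ee)^M\ee^{-\eta M}.
\]

For the upper bound, Lemma \ref{lem:torsion}(2) provides a hypertree $T$ with $|H_{d-1}(T)|=\mt(n,d)$.
Put $\gamma=\min\{\gamma_d,k\}$, so that $\gamma\le n$.
By Theorem \ref{thm:minor} and Hadamard's inequality, each summand in Lemma \ref{lem:gram} is at most $\gamma^r$.
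Using \eqref{eq:row-choices}, we obtain
\[
\mt(n,d)^2\le\ee^{\eta M}\gamma^M(\gamma/n)^{r-M}\le\ee^{\eta M}\gamma_d^{\,M}.
\]
Therefore
\[
-\eta\le\frac{2\log\mt(n,d)}{M}-\log\frac k\ee\le\eta+(1+\delta)\log(1+\delta)-\delta\log\delta.
\]
Since $\eta=O(\alpha\log(1/\alpha))$ and $\delta=6/\sqrt k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Here $\alpha$, $\eta$ and $\delta$ tend to zero.
By the hypothesis, Lemma \ref{lem:gram}, \eqref{eq:row-choices} and $n\ge k$, the matrix $\p_d(T)$ has a submatrix $B$ of order $r$ with
\[
\frac1r\log(\det B)^2\ge\log k-1-o(1).
\]
Let $R$ be its set of rows.
As $B$ uses every column of $\p_d(T)$, the number of $d$-faces of $T$ containing $\sigma\in R$ is $|\Gamma(\sigma)|$.
Put $u_\sigma=|\Gamma(\sigma)|/k$.

Fix $\theta\in(0,1)$. Then
\[
\int_\theta^1\log(1-t+\delta)\,dt=-1-\int_0^\theta\log(1-t)\,dt+o(1)\le-1-\theta\log(1-\theta)+o(1).
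\]
Lemma \ref{lem:order} now gives $\frac1r\sum_{\sigma\in R}\log u_\sigma\ge\log(1-\theta)-o(1)$.
Since $\theta$ is arbitrary, this average is at least $-o(1)$.
Each column of $B$ has at most $k$ nonzero entries, so $\sum_{\sigma\in R}u_\sigma\le r$.
Hence
\[
\frac1r\sum_{\sigma\in R}(u_\sigma-1-\log u_\sigma)\le o(1).
\]
The function $u-1-\log u$ is nonnegative, and it is bounded away from zero outside every neighborhood of $1$.
Thus $u_\sigma=1+o(1)$ for all but $o(r)$ members of $R$.
Only $N-r=o(N)$ of the $(d-1)$-faces lie outside $R$, and the result follows.
\end{proof}

\section{An extension to positive Betti numbers}

We keep the notation of Section \ref{sec:vertices}.
By Theorem \ref{thm:main}, no hypertree has a weight much larger, on the exponential scale, than the average weight of a family of $r$ sets of size $k$.
This determines the growth of $\tau(n,d,b)$ for all $b$ at once.

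\begin{proof}[Proof of Corollary \ref{cor:betti}]
Let $K$ be a $d$-dimensional complex on $n$ vertices with $\tau(K)>0$.
Then $\rank\p_d(K)=r$, so $K$ has exactly $r+\beta_d(K)$ faces of dimension $d$.
It follows that
\[
\tau(n,d,b)\le\binom{r+b}{b}\mt(n,d)^2.
\]

Conversely, note that $r+b\le\binom nk$.
Let $K$ consist of the complete $(d-1)$-skeleton and a uniformly random family of $r+b$ sets of size $k$.
A given hypertree is contained in $K$ with probability $\binom{r+b}{r}\big/\binom{\binom nk}{r}$.
By Theorem \ref{thm:kalai} and \eqref{eq:average},
\[
\Ex\,\tau(K)\ge\binom{r+b}{b}\Bigl(\frac k\ee\Bigr)^M\ee^{-\eta M}.
\]
Some outcome $K$ attains at least this value.
It has $\tau(K)>0$, and hence $\beta_d(K)=b$.
The corollary now follows from Theorem \ref{thm:main}, and the error terms do not depend on $b$.
\end{proof}

\begin{rmk}
Our results are asymptotic in the dimension.
We have not optimized the constant $6$ in \eqref{eq:gamma}; as it stands, $\gamma_d<d+1$ for all $d\ge143$.
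For fixed $d$, every limit point of $\mt(n,d)^{2/M}$ as $n\to\infty$ lies between $(d+1)/\ee$ and $\gamma_d$.
We do not determine the exact growth rate for a fixed $d$, nor the growth of $\mt(n,d)$ when $n/d$ stays bounded.
\end{rmk}

\end{document}
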